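\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\md}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Dom}{\mathrm{Dom}}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mylem}[mythm]{Lemma}
\theoremstyle{definition}
\newtheorem{myrmk}[mythm]{Remark}

\begin{document}

\title{{\Large\bf A Short Proof of the Gradient Estimate for the Heat Kernel
on Fractal-Like Cable Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the pointwise gradient estimate of Devyver, Russ and Yang for the heat kernel on cable systems, including the Vicsek and the Sierpi\'nski ones. It also shows that one of their assumptions, the generalized reverse H\"older inequality, can be dropped.
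\end{abstract}

\section{Introduction}\label{sec_intro}

In what follows, $C$ and $c$ are positive constants which depend only on the constants in the assumptions and need not be the same from line to line. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$.

On a complete Riemannian manifold with non-negative Ricci curvature, the work of Li and Yau \cite{LY86} gives
$$|\nabla_yp_t(x,y)|\le\frac{C}{\sqrt t\,V(x,\sqrt t)}\exp\left(-c\frac{d(x,y)^2}{t}\right),$$
where $p_t$ is the heat kernel and $V(x,r)$ is the measure of the open ball $B(x,r)$. Such a bound does not follow from an upper bound for $p_t$ alone. Coulhon, Jiang, Koskela and Sikora \cite{CJKS20} identified the missing ingredient as a reverse H\"older inequality for the gradients of harmonic functions.

Devyver, Russ and Yang \cite{DRY23} found a sub-Gaussian counterpart on cable systems, that is, on graphs whose edges are replaced by unit intervals (see Section \ref{sec_Poi}). To state it, fix $\alpha,\beta$ with $2\le\beta\le\alpha+1$ and set
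$$\Phi(r)=\max\{r,r^\alpha\},\qquad\Psi(r)=\max\{r^2,r^\beta\},\qquad
\Upsilon(R,t)=\sup_{s>0}\left(\frac Rs-\frac t{\Psi(s)}\right).$$
Their assumptions are the volume condition
\begin{equation*}\label{eqn_V}\tag*{V($\Phi$)}
V(x,r)\asymp\Phi(r),
\end{equation*}
the heat kernel upper bound
\begin{equation*}\label{eqn_UHK}\tag*{UHK($\Psi$)}
p_t(x,y)\le\frac1{V(x,\Psi^{-1}(c_1t))}\exp\left(-\Upsilon(c_2d(x,y),t)\right)
\end{equation*}
for some $c_1,c_2>0$, and the generalized reverse H\"older inequality GRH($\Phi,\Psi$). The last one bounds $|\nabla h|$ on $B(x,r)$ by $C\Phi(r)/\Psi(r)$ times the mean of $|h|$ on $B(x,2r)$, whenever $h$ is harmonic in $B(x,2r)$. We prove their main theorem \cite[Theorem 1.1]{DRY23} from the first two assumptions only.

\begin{mythm}\label{thm_grad}
Assume that \ref{eqn_V} and \ref{eqn_UHK} hold on an unbounded cable system $(X,d,m,\calE,\calF)$. Then there are $C_1,C_2,C_3,C_4>0$ such that, for all $t>0$ and $m$-a.e.\ $x,y\in X$,
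\begin{align}
|\nabla_yp_t(x,y)|&\le\frac{\Phi(\Psi^{-1}(t))}{tV(x,\Psi^{-1}(C_1t))}\exp\left(-\Upsilon(C_2d(x,y),t)\right)\nonumber\\
&\le
\begin{cases}
\frac{C_3}{\sqrt tV(x,\sqrt t)}\exp\left(-C_4\frac{d(x,y)^2}t\right),&\text{if }t<1,\\
\frac{C_3}{t^{1-\frac\alpha\beta}V(x,t^{1/\beta})}\exp\left(-C_4\left(\frac{d(x,y)}{t^{1/\beta}}\right)^{\frac\beta{\beta-1}}\right),&\text{if }t\ge1.
\end{cases}
\label{eqn_GHK}\tag*{GHK($\Phi,\Psi$)}
\end{align}
This applies to the $N$-dimensional Vicsek cable system, $N\ge2$, with $\alpha=\log(2^N+1)/\log3$ and $\beta=\alpha+1$, and to the Sierpi\'nski cable system, with $\alpha=\log3/\log2$ and $\beta=\log5/\log2$.
\end{mythm}

The proof in \cite{DRY23} first derives Faber-Krahn and cutoff Sobolev inequalities from \ref{eqn_UHK} by \cite{AB15}, then a Sobolev inequality, then a mean value inequality by \cite{GHL15}. Following \cite{Jiang15,CJKS20}, it solves the Poisson equation on a dyadic sequence of balls and applies GRH($\Phi,\Psi$) to the successive differences. It ends with the estimate of Davies \cite{Dav97} for $\partial_tp_t$.

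The closest later result is due to Gao and Yang \cite{GY26}. For $\alpha<\beta$, they replace GRH($\Phi,\Psi$) by a lower bound for $p_t$: resistance estimates give H\"older regularity of harmonic functions, which is then fed into the same scheme. Baudoin, Chen and Chen \cite{BCC26} also follow this scheme on local trees, under a reverse H\"older inequality. On the Vicsek set itself, Baudoin and Chen \cite{BC24} rely instead on a resolvent estimate of Barlow \cite[Theorem 3.40]{B98}, which is proved by probabilistic means under two-sided heat kernel bounds.

Our proof involves no harmonic functions and no localization to balls. It consists of two inequalities for $u=p_t(x,\cdot)$, with $r=\Psi^{-1}(t)$:
\begin{equation}\label{eqn_two}
|\Delta u|\lesssim\frac1t\sqrt{\frac{u}{\Phi(r)}},\qquad\qquad
|\nabla u(y)|\le\int_{\{u\le u(y)\}}|\Delta u|\,\md m.
\end{equation}
The first is Taylor's formula in time. The second says that the flux of $u$ through the point $y$ is at most its flux through the whole level set of $y$. Inserting the first into the second gives the theorem. The exponential factor appears because the integral only sees points where $u$ is at most $u(y)$.

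The ingredients have classical origins. Viewing the heat equation at a fixed time as a Poisson equation comes from \cite{Jiang15,CJKS20,DRY23}. Bounding the derivative of a non-negative function by its square root is Glaeser's inequality \cite{Gla63}. Testing an equation with a truncation of its solution is a familiar device for elliptic equations with $L^1$ data, see \cite{BG89}. With the integral taken over all of $X$, the second inequality in (\ref{eqn_two}) is a form of the Lipschitz continuity of Green functions in the resistance metric, see \cite{Kig12}, and see \cite{Oi26} for Lipschitz bounds for heat kernels in that metric. What we add is the restriction to a sublevel set and its combination with the square root bound.

\begin{myrmk}
By \ref{eqn_V}, the factor in front of the exponential in \ref{eqn_GHK} is comparable to $1/t$. For $\beta=2$, $\alpha>1$ and large $t$, this is larger than the Li-Yau factor. Hence dropping GRH($\Phi,\Psi$) does not conflict with the necessity of the reverse H\"older inequality in \cite{CJKS20}.
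\end{myrmk}

The plan is the following. In Section \ref{sec_Poi}, we prove the two inequalities in (\ref{eqn_two}). In Section \ref{sec_cable}, we recall why the Vicsek and the Sierpi\'nski cable systems satisfy \ref{eqn_V} and \ref{eqn_UHK}; this known fact serves only for the last sentence of Theorem \ref{thm_grad}. In Section \ref{sec_grad}, we prove Theorem \ref{thm_grad}.

\section{Poisson Equation on Cable Systems}\label{sec_Poi}

Take an infinite connected graph of bounded degree and replace each edge by a copy of $[0,1]$, called a cable. Let $X$ be the resulting space, $d$ its geodesic distance and $m$ its length measure. Orient the cables arbitrarily, write $\nabla u$ for the derivative of $u$ along them, and let
$$\calE(u,v)=\int_X\nabla u\,\nabla v\,\md m.$$
Let $\calF$ be the closure of the compactly supported Lipschitz functions for the norm $(\calE(u,u)+\|u\|_2^2)^{1/2}$. We call $(X,d,m,\calE,\calF)$ an unbounded cable system. The generator $\Delta$ of the Dirichlet form $(\calE,\calF)$ is non-negative and self-adjoint, and $\calE(u,v)=(\Delta u,v)$ for $u\in\Dom(\Delta)$ and $v\in\calF$, where $(\cdot,\cdot)$ is the inner product of $L^2(X;m)$.

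Convergence in $\calF$ implies convergence in $H^1$, hence uniform convergence, on each closed cable. So every $v\in\calF$ has a continuous version which is absolutely continuous on the cables, and we always use this version. The Cauchy-Schwarz inequality along a geodesic gives
\begin{equation}\label{eqn_path}
|v(y)-v(z)|^2\le d(y,z)\,\calE(v,v)\quad\text{for all }y,z\in X.
\end{equation}

\subsection{Heat Kernel Estimates}

We first record some properties of the scale functions. For $\theta\in(0,1]$,
\begin{equation}\label{eqn_theta}
\Upsilon(\theta R,t)\le\theta\,\Upsilon(R,t),\qquad
\Phi(\Psi^{-1}(\theta t))\le\sqrt\theta\,\Phi(\Psi^{-1}(t)).
\end{equation}
The first follows from the definition of $\Upsilon$, the second from $\Phi(\Psi^{-1}(t))=\max\{t^{1/2},t^{\alpha/\beta}\}$ and $\alpha/\beta\ge1/2$. For $\gamma\in\{2,\beta\}$,
\begin{equation}\label{eqn_Ups}
\Upsilon(R,t)\ge\frac R{\Psi^{-1}(t)}-1,\qquad
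\Upsilon(R,t)\ge\sup_{s>0}\left(\frac Rs-\frac t{s^\gamma}\right)=c_\gamma\left(\frac R{t^{1/\gamma}}\right)^{\frac\gamma{\gamma-1}}
\end{equation}
with $c_\gamma>0$, by taking $s=\Psi^{-1}(t)$ and by using $\Psi(s)\ge s^\gamma$, respectively.

The heat kernel $p_t(x,y)$ is the integral kernel of $e^{-t\Delta}$. As in \cite{DRY23}, it is defined for all $t>0$ and all $x,y$ outside a fixed null set $\calN$. There it is non-negative, symmetric and satisfies the Chapman-Kolmogorov equation, and \ref{eqn_UHK} is required for all such $t,x,y$.

\begin{mylem}\label{lem_sqrt}
Let $t,A>0$ and assume that $p_{t/2}(z,z)\le A$ for all $z\notin\calN$. Then for any $x\notin\calN$, the function $u=p_t(x,\cdot)$ belongs to $\Dom(\Delta)$ and
$$|\Delta u|\le\frac6t\sqrt{Au}\quad m\text{-a.e.}$$
\end{mylem}

\begin{proof}
For $z\notin\calN$, let $w_z=p_{t/4}(z,\cdot)$. Then $\|w_z\|_2^2=p_{t/2}(z,z)\le A$, and $u=e^{-3t\Delta/4}w_x\in\Dom(\Delta)$. Fix $z\notin\calN$ and set
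$$F(s)=p_s(x,z)=\left(e^{-(s-t/2)\Delta}w_x,w_z\right),\qquad s>t/2.$$
By the spectral theorem, $F$ is smooth, $0\le F\le A$, and
$$|F''(s)|\le A\sup_{\lambda\ge0}\lambda^2e^{-\lambda t/4}\le\frac{16A}{t^2}\quad\text{for }s\ge3t/4.$$
For $0<h\le t/4$, Taylor's formula gives $0\le F(t\pm h)\le F(t)\pm hF'(t)+8Ah^2/t^2$, hence
$$|F'(t)|\le\frac{F(t)}h+\frac{8Ah}{t^2}.$$
Taking $h=\frac t4\sqrt{F(t)/A}$, or letting $h\downarrow0$ if $F(t)=0$, we get $|F'(t)|\le\frac6t\sqrt{AF(t)}$. Finally, for $m$-a.e.\ $z$, we have $F(t)=u(z)$ and
\[
-F'(t)=\left(\Delta e^{-t\Delta/2}w_x,w_z\right)=\left(e^{-t\Delta/4}\Delta e^{-t\Delta/2}w_x\right)(z)=\Delta u(z).\qedhere
\]
\end{proof}

\subsection{The Poisson Equation}

The next estimate holds on every unbounded cable system.

\begin{myprop}\label{prop_level}
Let $u\in\Dom(\Delta)$ be non-negative, with $u,\Delta u\in L^1(X;m)$. Then for $m$-a.e.\ $y\in X$,
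$$|\nabla u(y)|\le\int_{\{u\le u(y)\}}|\Delta u|\,\md m.$$
\end{myprop}

\begin{proof}
First, we check that $\int_X\Delta u\,\md m=0$. Fix $o\in X$. Let $\eta_n$ equal $1$ at the vertices in $B(o,n)$ and $0$ at the other vertices. Extend it to each cable as a constant if the two end values agree, and by the profile $3s^2-2s^3$, $s\in[0,1]$, otherwise. Then $\eta_n\in\calF$, $0\le\eta_n\le1$, $\eta_n=1$ on $B(o,n-1)$, and $\nabla\eta_n$ vanishes at both ends of every cable. Integrating by parts on each cable,
$$\left|\int_X\eta_n\Delta u\,\md m\right|=|\calE(u,\eta_n)|=\left|\int_Xu\,\eta_n''\,\md m\right|\le6\int_{X\setminus B(o,n-1)}u\,\md m.$$
The claim follows by dominated convergence as $n\to+\infty$.

Next, let $y,z\in X$, let $a=\min\{u(y),u(z)\}$ and $b=\max\{u(y),u(z)\}$, and set
$$v=\left(\min\{u,b\}-a\right)^+.$$
Since $a\ge0$, $v$ is a normal contraction of $u$, so $v\in\calF$. Since $\nabla v=1_{\{a<u<b\}}\nabla u$ $m$-a.e., and by the first step,
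$$\calE(v,v)=\calE(u,v)=\int_Xv\,\Delta u\,\md m=\int_X\bigl(v-(b-a)\bigr)\Delta u\,\md m\le(b-a)\int_{\{u<b\}}|\Delta u|\,\md m.$$
On the other hand, $(b-a)^2=|v(y)-v(z)|^2\le d(y,z)\calE(v,v)$ by (\ref{eqn_path}). Hence
$$|u(y)-u(z)|=b-a\le d(y,z)\int_{\{u<b\}}|\Delta u|\,\md m.$$
If $y$ is an interior point of a cable at which $u$ is differentiable, divide by $d(y,z)$ and let $z\to y$. Then $b\to u(y)$, and the result follows.
\end{proof}

\section{The Vicsek and the Sierpi\'nski Cable Systems}\label{sec_cable}

That these spaces satisfy \ref{eqn_V} and \ref{eqn_UHK} is known, and is also an input in \cite[Section 3]{DRY23}. For completeness, we include the standard resistance argument, as in \cite{BCK05}. It relies on the following case of a theorem of Grigor'yan and Telcs. Here $\calF_D$ is the closure of $\calF\cap C_c(D)$ in $\calF$, and $\tau_B$ is the exit time from $B$ of the diffusion associated with $(\calE,\calF)$.

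\begin{myprop}[{\cite[Section 4]{GT12}}]\label{prop_GT}
Let \ref{eqn_V} hold on an unbounded cable system. Assume that for any ball $B=B(x,r)$, any open $D\subseteq B$ and any $u\in\calF_D$,
\begin{equation}\label{eqn_FKE}
\|u\|_2^2\lesssim\Psi(r)\frac{m(D)}{m(B)}\calE(u,u),\qquad\mathbb{E}_x\tau_B\asymp\Psi(r).
\end{equation}
Then the heat kernel exists and, for all $t>0$ and all $x,y$ outside a properly exceptional set,
$$p_t(x,y)\le\frac C{V(x,\Psi^{-1}(t))}\exp\left(-\tfrac12\Upsilon(c\,d(x,y),t)\right).$$
\end{myprop}

By (\ref{eqn_theta}) and \ref{eqn_V}, this conclusion implies \ref{eqn_UHK}.

In the Vicsek case, let $(L,M,\rho)=(3,2^N+1,3)$ and $k=2^N$. Let $q_1=0,\ldots,q_k$ be the corners of the cube $[0,2/\sqrt N]^N$, let $q_M$ be its center, and let $X_0$ be the union of the unit segments $[q_i,q_M]$, $i\le k$. In the Sierpi\'nski case, let $(L,M,\rho)=(2,3,5/3)$ and $k=3$, and let $X_0$ be the boundary of a unit equilateral triangle with corners $q_1=0,q_2,q_3$. In both cases, the cable system is
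$$X=\bigcup_{n\ge0}X_n,\qquad X_{n+1}=\bigcup_{i=1}^M\bigl(X_n+(L-1)L^nq_i\bigr),$$
and the exponents in Theorem \ref{thm_grad} are given by $L^\alpha=M$ and $L^\beta=\rho M$.

\begin{myprop}\label{prop_ex}
These cable systems satisfy \ref{eqn_V} and \ref{eqn_UHK}.
\end{myprop}

\begin{proof}
The construction decomposes $X$ into translates of $X_n$, called $n$-cells. They meet only at their $k$ corners, and each corner lies in at most two of them. An $n$-cell has measure $kM^n$ and diameter at most $2L^n$, and a path in it between two distinct corners has length at least $L^n$. So if $W$ is an $n$-cell containing $x$, and $W^*$ is the union of the at most $k+1$ $n$-cells meeting $W$, then
\begin{equation}\label{eqn_cell}
B(x,L^n)\subseteq W^*\subseteq B(x,5L^n).
\end{equation}
Since also $V(x,r)\asymp r$ for $r\le5$, we have \ref{eqn_V}.

Let $\Theta=\Psi/\Phi$, so that $\Theta(L^n)=\rho^n$ and $\Theta(r)=r$ for $r\le1$. The least energy on an $n$-cell of a function with corner values $a_1,\ldots,a_k$ is comparable to $\rho^{-n}\sum_{i,j}(a_i-a_j)^2$. This is the series law in the Vicsek case and the star-triangle transformation in the Sierpi\'nski case. We draw two consequences.

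Firstly, take nested $j$-cells $y\in W_0\subseteq\cdots\subseteq W_n$. One passes from a corner of $W_j$ to any corner of $W_{j+1}$ in at most $M$ steps, each between corners of a common $j$-cell. Hence $|u(y)-u(q)|\lesssim\sum_{j=0}^n\rho^{j/2}\calE(u,u)^{1/2}$ for any corner $q$ of $W_n$. If $L^{n-1}\le d(y,z)<L^n$, then $y$ and $z$ lie in $n$-cells with a common corner by (\ref{eqn_cell}). Using (\ref{eqn_path}) when $d(y,z)<1$, we get
\begin{equation}\label{eqn_res}
|u(y)-u(z)|^2\lesssim\Theta(d(y,z))\,\calE(u,u)\quad\text{for all }u\in\calF,\ y,z\in X.
\end{equation}

Secondly, for any $B=B(x,r)$ there is $\varphi\in\calF_B$ with $\varphi(x)=1$ and $\calE(\varphi,\varphi)\lesssim1/\Theta(r)$. For $r<5$, take $\varphi=(1-2d(x,\cdot)/r)^+$. For $5L^n\le r<5L^{n+1}$, let $\varphi$ be $1$ at the corners of $W$, $0$ at all other corners of $n$-cells, and of least energy in each $n$-cell; it is supported in $W^*$.

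We now check (\ref{eqn_FKE}). Functions $u\in\calF_B$ vanish outside $B$, so (\ref{eqn_res}) gives $\|u\|_\infty^2\lesssim\Theta(r)\calE(u,u)$. Integration over $D$ yields the first condition. Let $g\in\calF_B$ be the Green function of $B$ with pole $x$, so that $g\ge0$, $\calE(g,u)=u(x)$ for $u\in\calF_B$, and $\mathbb{E}_x\tau_B=\int_Bg\,\md m$. Since $\calE(g,g)=g(x)$, we have
$$\|g\|_\infty^2\lesssim\Theta(r)g(x),\qquad1=\calE(g,\varphi)^2\lesssim\frac{g(x)}{\Theta(r)},$$
hence $g(x)\asymp\|g\|_\infty\asymp\Theta(r)$. By (\ref{eqn_res}) and $\Theta(\delta r)\le\delta^{\beta-\alpha}\Theta(r)$, we have $g\ge g(x)/2$ on $B(x,\delta r)$ for a small constant $\delta\in(0,1)$. Therefore $\mathbb{E}_x\tau_B\asymp\Theta(r)\Phi(r)=\Psi(r)$, and Proposition \ref{prop_GT} applies.
\end{proof}

\section{Proof of Theorem \ref{thm_grad}}\label{sec_grad}

\begin{proof}[Proof of Theorem \ref{thm_grad}]
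Fix $t>0$ and $x\notin\calN$. Let $r=\Psi^{-1}(t)$, $u=p_t(x,\cdot)$ and $U=\Phi(r)u$. By \ref{eqn_V}, \ref{eqn_UHK} and (\ref{eqn_Ups}), for $m$-a.e.\ $z\in X$,
\begin{equation}\label{eqn_U}
U(z)\lesssim\exp\left(-\Upsilon(c_2d(x,z),t)\right)\lesssim e^{-c_2d(x,z)/r}.
\end{equation}
Summing over annuli of width $r$ and using $\Phi(jr)\le j^\alpha\Phi(r)$, we get
$$\int_XU^{1/4}\,\md m\lesssim\sum_{j\ge1}e^{-c_2(j-1)/4}\,V(x,jr)\lesssim\Phi(r).$$
By \ref{eqn_V} and \ref{eqn_UHK}, Lemma \ref{lem_sqrt} applies with $A=C/\Phi(r)$. Hence $u\in\Dom(\Delta)$ and
$$|\Delta u|\lesssim\frac{U^{1/2}}{t\,\Phi(r)}\quad m\text{-a.e.}$$
Since $U$ is bounded and $U^{1/4}$ is integrable, both $u$ and $\Delta u$ are integrable. On the set $\{u\le u(y)\}$ we have $U^{1/2}\le U(y)^{1/4}U^{1/4}$. So Proposition \ref{prop_level} gives, for $m$-a.e.\ $y\in X$,
$$|\nabla u(y)|\le\int_{\{u\le u(y)\}}|\Delta u|\,\md m\lesssim\frac{U(y)^{1/4}}{t\,\Phi(r)}\int_XU^{1/4}\,\md m\lesssim\frac{U(y)^{1/4}}t.$$
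By (\ref{eqn_U}) and (\ref{eqn_theta}), with $C_2=c_2/4$ and some constant $C_0$, we conclude that
\begin{equation}\label{eqn_main}
|\nabla_yp_t(x,y)|\le\frac{C_0}t\exp\left(-\Upsilon(C_2d(x,y),t)\right).
\end{equation}

It remains to put (\ref{eqn_main}) in the stated form. By \ref{eqn_V} and (\ref{eqn_theta}), we can fix $C_1\in(0,1]$, independent of $x$ and $t$, so small that $V(x,\Psi^{-1}(C_1t))\le\Phi(\Psi^{-1}(t))/C_0$. This gives the first inequality in \ref{eqn_GHK}. By \ref{eqn_V}, each of the three factors in front of the exponentials in \ref{eqn_GHK} is comparable to $1/t$ in its range of $t$. The second inequality therefore follows from (\ref{eqn_Ups}), with $\gamma=2$ if $t<1$ and $\gamma=\beta$ if $t\ge1$. The assertion on the Vicsek and the Sierpi\'nski cable systems now follows from Proposition \ref{prop_ex}.
\end{proof}

\end{document}
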